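# The Hilbert transform between multi-intervals: embedded eigenvalues, sharp multiplicities and arbitrary overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Katsevich and Tovbis described the spectrum of the Hilbert transform acting between two multi-intervals with disjoint interiors. They showed that eigenvalues have finite multiplicity, and left undecided whether embedded eigenvalues occur. We find the exact maximal multiplicity for every arrangement of the intervals, and hence all arrangements that force purely absolutely continuous spectrum. In every other arrangement with a common endpoint, embedded eigenvalues occur for a set of endpoints whose dimension we compute. One operator can have infinitely many of them. We also extend the spectral theorem to multi-intervals that overlap arbitrarily.

## 1. Introduction

### 1.1. Setting

A *multi-interval* is a nonempty proper subset of the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ that is a finite union of nondegenerate closed arcs. We write $E^c$ for the closure of the complement of $E$. The Hilbert transform
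$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)\,dy}{x-y}$$
is unitary on $L^2(\mathbb R)$, and $H^*=-H$. For multi-intervals $E,J$ put
$$A=\chi_EH\chi_J:L^2(J)\to L^2(E),\qquad \mathscr K(f,g)=(A^*g,Af).$$
Then $\mathscr K$ is a self-adjoint contraction on $L^2(J)\oplus L^2(E)$. By polar decomposition it is unitarily equivalent, apart from kernels, to $|A|\oplus(-|A|)$. Our results therefore also describe $A^*A$ and $AA^*$. For $0<\lambda<1$ let
$$m(\lambda)=\dim\ker(\mathscr K-\lambda)=\dim\ker(\mathscr K+\lambda)=\dim\ker(A^*A-\lambda^2).$$

Let $p$ and $q$ be the numbers of components of $E$ and $J$ in $\widehat{\mathbb R}$. A *double point* is a common endpoint of $E$ and $J$, and $n$ is the number of double points. The other endpoints are *simple*.

The $M=2p+2q-n$ endpoints cut the circle into open arcs, called *sides*. We label a side $J$, $E$, $O$ or $G$ according as it lies in $J$ only, in $E$ only, in both, or in neither. The cyclic word of labels is the *pattern*. The pairs $(E,J)$ with a given pattern form an $M$-dimensional manifold, with the endpoints as local coordinates.

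A $G$-side is a *gap*. The pair is *non-overlapping* if it has no $O$-side. In that case a gap is *mixed* if it has $E$ at one end and $J$ at the other, and $s$ denotes the number of mixed gaps. The number $s+n$ counts the changes between $E$ and $J$ around the circle, so it is even. Put
$$\mu=\frac{s-n}{2}.$$

### 1.2. Previous results

For non-overlapping pairs, Bertola, Katsevich and Tovbis [1] proved the following. The absolutely continuous spectrum of $\mathscr K$ is $[-1,1]$ with multiplicity $n$, and there is no singular continuous spectrum. The points $0,\pm1$ are not eigenvalues. The eigenvalues have finite multiplicity and can accumulate only at $0$.

Bertola, Blackstone, Katsevich and Tovbis [2] then proved that there are at most finitely many eigenvalues when $E\cup J$ is a single interval. They did not decide whether there are any.

Absence of eigenvalues was known for two adjacent intervals [3] and for $E\cup J=\widehat{\mathbb R}$ [1, Appendix]. Simplicity of the eigenvalues was known for a family of separated pairs [4]. Overlapping pairs were treated when $E=J$ [5, 6] and when both sets are single intervals [7, 8]. I know of no earlier example of an embedded eigenvalue, and of no general bound on multiplicities in terms of the pattern.

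### 1.3. New results

The first theorem removes the disjointness hypothesis of [1] and makes finite multiplicity explicit.

**Theorem A.** *Let $E,J$ be arbitrary multi-intervals.*

1. *The absolutely continuous part of $\mathscr K$ is unitarily equivalent to multiplication by the variable on $L^2([-1,1];\mathbb C^n)$. There is no singular continuous spectrum. Eigenvalues can accumulate only at $0$ and $\pm1$.*
2. *For $0<\lambda<1$ we have $m(\lambda)\le\max\{0,\ \min(p,q)-n\}$.*
3. *The point $0$ is an eigenvalue if and only if $E\subsetneq J$ or $J\subsetneq E$. The points $\pm1$ are eigenvalues if and only if $E^c\subsetneq J$.*

With overlap, accumulation at $\pm1$ does occur [8]. In the setting of [1] we obtain the exact answer for each pattern.

**Theorem B.** *Fix a non-overlapping pattern.*

1. *Every pair with this pattern satisfies $m(\lambda)\le\max\{0,\mu\}$ for all $0<\lambda<1$.*
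2. *For every $\lambda\in(0,1)$ and every integer $1\le k\le\mu$, some pair with this pattern has $m(\lambda)=k$.*

*Consequently, $\mathscr K$ is purely absolutely continuous for all pairs with the pattern if and only if $s\le n$.*

For example, suppose that a non-overlapping pair has $n\ge1$ and that $E\cup J$ has at most two components. Then $s\le2$, so $s\le n$ by parity. In particular, the finite set of eigenvalues in [2] is always empty.

Choosing patterns with $s+n=2\min(p,q)$ shows also that the bound in Theorem A(2) is attained for every triple $(p,q,n)$ with $n<\min(p,q)$. We do not determine the best bound for each individual overlapping pattern.

**Theorem C.** *Fix any pattern and $k\ge1$. If the set*
$$Z_k=\{(E,J,\lambda):\ 0<\lambda<1,\ m(\lambda)=k\}$$
*is nonempty, it is a real-analytic submanifold of codimension $n+2k-1$. Its projection to the space of pairs then has Hausdorff dimension exactly $M-(n+2k-2)$.*

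So for a non-overlapping pattern with $s>n\ge1$, the pairs with an embedded eigenvalue form a set of dimension exactly $M-n$. In particular, $\mathscr K$ is purely absolutely continuous for almost every choice of endpoints. For any pattern with $n=0$, almost every pair has only simple eigenvalues in $(0,1)$.

The last theorem shows that the finiteness result of [2] does not extend to general multi-intervals.

**Theorem D.** *For*
$$E=[-3,-2]\cup[0,1],\qquad J=[-1,0]\cup[2,3],$$
*the operator $\mathscr K$ has infinitely many eigenvalues embedded in its absolutely continuous spectrum. More generally, for each $n\ge1$ there is a non-overlapping pair with $n$ double points and infinitely many embedded eigenvalues of multiplicity exactly $n$.*

### 1.4. Sources of the methods

The jump problem of Section 2, its local solutions, and its continuation in $\lambda$ follow [1, 4], adapted to allow overlap. Bogatyrev [9] built eigenfunctions of a different singular integral equation from branched projective structures, and Section 5 uses that idea. Theorem C is an instance of the principle that isomonodromic deformations are transversal to the loci of special bundles; see [10].

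The only result of [1] that we use is this part of its Theorem 2.4:

> **(K)** For a non-overlapping pair with exactly one double point, $A^*A$ has absolutely continuous spectrum $[0,1]$ of multiplicity one.

## 2. Eigenvectors and a jump problem

### 2.1. Normalization

For real $a,b,c,d$ with $ad-bc=1$, the unitary map $f\mapsto (cx+d)^{-1}f\big(\frac{ax+b}{cx+d}\big)$ commutes with $H$. So if there is a gap, we may assume that it contains $\infty$.

Write $B_{E,J}=A^*A$. Since $H$ is unitary,
$$B_{E^c,J}=1-B_{E,J}.\tag{1}$$
If there is no gap, replace $E$ by $E^c$ and $\lambda$ by $\sqrt{1-\lambda^2}$. This creates a gap and preserves $p,q,n$, as well as the statements of Theorems A(1), A(2) and C. A non-overlapping pair without gaps has $n=2p$, so for it Theorem B(1) follows from Theorem A(2).

We therefore assume, until Section 8.3, that $E$ and $J$ are bounded. Let $\beta(z)=\prod_b(z-b)$, the product over the double points.

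### 2.2. The jumps

Put
$$\mathcal Cf(z)=\frac1\pi\int\frac{f(y)\,dy}{y-z}.$$
For $f\in L^2$, its boundary values from above and below are $(\mathcal Cf)_\pm=-Hf\pm if$. Cauchy–Schwarz and approximation by test functions give
$$\mathcal Cf(z)=o(|\operatorname{Im}z|^{-1/2})\quad\text{uniformly as }\operatorname{Im}z\to0.\tag{2}$$

For $F=(f,g)^T\in L^2(J)\oplus L^2(E)$ let $\Psi=(u,v)^T=\mathcal CF$. For every complex $\lambda\ne0,\pm1$ we then have on $\mathbb R$
$$(1-N)\Psi_+-(1+N)\Psi_-=-\frac{2i}\lambda(\mathscr K-\lambda)F,\qquad N=\frac i\lambda\begin{pmatrix}0&\chi_J\\-\chi_E&0\end{pmatrix}.\tag{3}$$
The eigenvalue equation thus becomes
$$\Psi_+=V\Psi_-,\qquad V=(1-N)^{-1}(1+N).\tag{4}$$
The matrix $V$ has determinant $1$ and depends only on $\lambda$ and the label of the side:
$$V_G=I,\quad V_J=\begin{pmatrix}1&2i/\lambda\\0&1\end{pmatrix},\quad V_E=\begin{pmatrix}1&0\\-2i/\lambda&1\end{pmatrix},\quad V_O=\frac1{\lambda^2-1}\begin{pmatrix}\lambda^2+1&2i\lambda\\-2i\lambda&\lambda^2+1\end{pmatrix}.$$

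Now let $0<\lambda<1$. Let $V_l,V_r$ be the values of $V$ to the left and right of an endpoint $c$. Direct multiplication gives
$$\operatorname{tr}V_lV_r^{-1}=\begin{cases}2&\text{if $c$ is simple},\\ 2-4/\lambda^2&\text{if $c$ separates the labels $J$ and $E$},\\ 2-4/(1-\lambda^2)&\text{if $c$ separates the labels $G$ and $O$}.\end{cases}$$
Hence $V_lV_r^{-1}=e^{2\pi i\Lambda_c}$ for a unique matrix $\Lambda_c$ of the following kind. At a simple endpoint, $\Lambda_c$ is nilpotent. At a double point it has eigenvalues $\frac12\pm it$ with $t>0$, where $\cosh\pi t$ equals $1/\lambda$ or $1/\sqrt{1-\lambda^2}$, respectively.

Using the principal logarithm, define
$$P_c(z)=\begin{cases}(z-c)^{\Lambda_c},&\operatorname{Im}z>0,\\ V_r^{-1}(z-c)^{\Lambda_c},&\operatorname{Im}z<0.\end{cases}\tag{5}$$
This matrix satisfies (4) on both sides of $c$. Its determinant is $1$ at a simple endpoint and $z-c$ at a double point.

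We say that $\Psi$ *has the jumps* (4) if it is holomorphic off $\mathbb R$, has continuous boundary values on each side, and satisfies (4) there. We call $\Psi$ a *solution* if, in addition, $P_c^{-1}\Psi$ extends holomorphically to each endpoint $c$. Every solution satisfies
$$\Psi=O\big(\big|\log|z-c|\big|\big)\ \text{ at simple endpoints},\qquad \Psi=O(|z-c|^{1/2})\ \text{ at double points}.\tag{6}$$
For any two solutions, $\det(\Psi,\widetilde\Psi)/\beta$ is entire.

**Lemma 1.** *For $0<\lambda<1$ the following are equivalent.*

1. *$\Psi=\mathcal CF$ with $F\in\ker(\mathscr K-\lambda)$.*
2. *$\Psi$ is a solution and vanishes at $\infty$.*
3. *$\Psi$ has the jumps (4), vanishes at $\infty$, and grows at most logarithmically at the endpoints.*

*Proof.* Assume the first statement. By Morera's theorem, the function equal to $\Psi$ above a side and to $V\Psi$ below it is holomorphic across that side. So $\Psi$ has the jumps (4), and $h=P_c^{-1}\Psi$ is holomorphic in a punctured disc about $c$. Since $P_c^{-1}=O(|z-c|^{-1/2})$, estimate (2) gives
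$$\int_{|z-c|=\varepsilon}|h|\,|dz|=o(1)\int_0^{2\pi}|\sin\theta|^{-1/2}d\theta\longrightarrow0.$$
All negative Laurent coefficients of $h$ therefore vanish. This proves the second statement, which implies the third by (6).

Assume the third statement. Cauchy's formula gives $\Psi=\mathcal CF$ with $F=(\Psi_+-\Psi_-)/2i\in L^2$. Since $2iF=N(\Psi_++\Psi_-)$, the components of $F$ are supported in $J$ and $E$, respectively. Now (3) gives $\mathscr KF=\lambda F$. ∎

We call these functions *eigensolutions*. The *order* of a nonzero eigensolution is its order of vanishing at $\infty$.

**Lemma 2.** *Let $k\ge1$. Then $m(\lambda)\ge k$ if and only if there is a nonzero eigensolution $\Psi_0=\mathcal CF$ of order at least $k$, and $F$ can be chosen real. If $m(\lambda)=k$, then $\Psi_0$ has order exactly $k$, and the eigensolutions are the functions $\rho\Psi_0$ with $\rho$ a polynomial of degree less than $k$.*

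*Proof.* If $\Psi_0$ has order $\nu$, then $\Psi_0,z\Psi_0,\dots,z^{\nu-1}\Psi_0$ are independent eigensolutions. This proves the "if" part and the last sentence.

For two eigensolutions, $\det(\Psi,\widetilde\Psi)/\beta$ is entire and vanishes at $\infty$, so it is zero. Hence the leading coefficients at $\infty$ of all eigensolutions are parallel. Each step of the filtration by order therefore has codimension at most one. So the eigensolutions of order at least $k$ have codimension at most $k-1$, which proves the "only if" part.

Finally, $\mathscr K$ commutes with complex conjugation, and order at least $k$ means that $\int x^jF\,dx=0$ for $0\le j\le k-2$. We may therefore replace $F$ by a nonzero one of its real and imaginary parts. ∎

## 3. The multiplicity bounds

Suppose that $m(\lambda)\ge k\ge1$. Take a real $F=(f,g)^T$ as in Lemma 2, and let $(u,v)^T=\mathcal CF$. Then $Hf=\lambda g$ on $E$ and $Hg=-\lambda f$ on $J$. In particular, neither $f$ nor $g$ is zero.

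Let $Q$ be a quadratic form on $\mathbb C^2$, and let $\rho$ be a real polynomial with
$$\deg\rho\le2k+n-2.\tag{7}$$
The function $\rho\,Q(u,v)/\beta$ is holomorphic in the upper half-plane and is $O(z^{-2})$ at infinity. By (6) it is bounded at the double points and is $O(\log^2|z-c|)$ at the simple endpoints. Its integral over $\mathbb R$ vanishes by Cauchy's theorem. Thus
$$\int_{\mathbb R}\frac\rho\beta\,\operatorname{Im}Q(u_+,v_+)\,dx=0.\tag{8}$$
From $u_+=-Hf+if$ and $v_+=-Hg+ig$ we get
$$\operatorname{Im}(u_+v_+)=\lambda(f^2-g^2),\qquad \operatorname{Im}(u_+v_++i\lambda u_+^2)=\lambda\big((Hf)^2-g^2\big).\tag{9}$$

**Proof of Theorem B(1).** Let $\rho$ have degree $s$, with one finite zero in each mixed gap. Then $\rho/\beta$ changes sign exactly at these zeros and at the double points. Choose the sign of $\rho$ so that $\rho/\beta$ is positive inside $J$ and negative inside $E$.

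For $Q=uv$, the integral in (8) equals $\lambda\int|\rho/\beta|(f^2+g^2)\,dx>0$. So (7) must fail, that is, $s\ge2k+n-1$. Since $s-n$ is even, $k\le\mu$. ∎

**Proof of Theorem A(2).** Let $\rho$ have degree $2p-n$, with zeros at the simple endpoints of $E$. Choose its sign so that $\rho/\beta$ is negative inside $E$ and positive outside $E$.

The second expression in (9) equals $\lambda(Hf)^2$ outside $E$ and $-\lambda(1-\lambda^2)g^2$ on $E$. For $Q=uv+i\lambda u^2$ the integral in (8) is therefore positive. So (7) fails, which gives $k\le p-n$. Interchanging $E$ and $J$ replaces $A$ by $-A^*$ and gives $k\le q-n$. ∎

## 4. Proof of Theorem D

For the stated pair we have $J=-E$, $n=1$ and $s=3$. After the reflection $y\mapsto-y$, the operator $A$ becomes the self-adjoint operator $S$ on $L^2(E)$ with kernel $1/(\pi(x+y))$. Hence $AA^*=S^2$.

For $x,y>0$ we have $(x+y)^{-1}=\int_0^\infty e^{-\xi x}e^{-\xi y}d\xi$. So the compression of $S$ to $L^2([0,1])$ is nonnegative. The other three blocks of $S$ have bounded kernels and are compact. By Weyl's theorem, the essential spectrum of $S$ lies in $[0,\infty)$.

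The same formula and the injectivity of the Laplace transform give $\langle S\phi,\phi\rangle<0$ for all nonzero $\phi\in L^2([-3,-2])$. The negative spectral subspace of $S$ is therefore infinite-dimensional. Consequently $S$ has infinitely many negative eigenvalues $-\lambda_j$, with $\lambda_j\to0$. Each $\lambda_j$ is an eigenvalue of $\mathscr K$, and it is embedded by (K).

For general $n$ let
$$R(z)=z-\sum_{l=1}^{n-1}\frac1{z-l}.$$
This map preserves both half-planes and is an $n$-fold covering of $\widehat{\mathbb R}$. The pair $(R^{-1}E,R^{-1}J)$ is bounded and non-overlapping. It has $n$ double points and $3n$ mixed gaps, so $\mu=n$.

Let $\Psi$ be a nonzero eigensolution for $(E,J,\lambda_j)$, and consider
$$\frac{\Psi(R(z))}{\prod_{l=1}^{n-1}(z-l)}.$$
This function is holomorphic at $1,\dots,n-1$, because $\Psi(\infty)=0$. It satisfies the third condition of Lemma 1 for the new pair and has order at least $n$. Lemma 2 and Theorem B(1) give $m(\lambda_j)=n$. These eigenvalues are embedded by Theorem A(1), which is proved independently in Section 8. ∎

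## 5. Every admissible multiplicity occurs

Fix $\lambda\in(0,1)$. We construct the ratio $w=u/v$ geometrically, and recover from it both the endpoints and the eigensolution.

### 5.1. Polygons

Consider three closed discs in the Riemann sphere:
$$\Delta_J=\{\operatorname{Im}w\le1/\lambda\},\qquad \Delta_E=\{\operatorname{Im}(-1/w)\le1/\lambda\},\qquad \Delta_G=\{\operatorname{Im}w\ge0\}.$$
The disc $\Delta_E$ is the complement of the open Euclidean disc with diameter $[0,i\lambda]$. Since $\lambda<1$, the set $\Delta_J\cap\Delta_E$ is a closed annulus. The circle $\partial\Delta_G$ is tangent to $\partial\Delta_J$ at $\infty$ and to $\partial\Delta_E$ at $0$.

A *polygon* is a compact bordered Riemann surface homeomorphic to a closed disc, with the following data. Finitely many vertices divide its boundary into sides labelled $J$, $E$ or $G$, and the label changes at each vertex. There is a function $w$, meromorphic up to the boundary except at the vertices, with these properties:

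- **(P1)** At each point of a side labelled $X$, the map $w$ is locally conformal. It takes a half-neighbourhood onto a half-neighbourhood in $\Delta_X$ of a point of $\partial\Delta_X$.
- **(P2)** At a vertex between $J$ and $G$ we have $w=a\log\zeta+a'$ with $a\ne0$, in some boundary chart $\zeta$ centred at the vertex. At a vertex between $E$ and $G$ the same holds for $-1/w$.
- **(P3)** At a vertex between $J$ and $E$, in some such chart, $w$ is a Möbius transformation of $\zeta^{ia}$ with $a\in\mathbb R\setminus\{0\}$.

The map $w$ has no critical points near the boundary. Let $\kappa$ be the number of its critical points, counted with multiplicity, and let $r$ be the number of $G$-sides. The *weight* of the polygon is $r-1-\kappa$.

**Lemma 3.** *Suppose that a polygon has both labels $E$ and $J$, and has weight $k\ge1$. Then some pair with the same pattern has $m(\lambda)=k$.*

*Proof.* Map the polygon conformally onto the closed upper half-plane. Send to $\infty$ a point of a $G$-side at which $w$ is finite. The sides then define a bounded pair $(E,J)$.

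Let $a_1,\dots,a_{2r}$ be its simple endpoints, and let $z_1,\dots,z_\kappa$ be the critical points of $w$. Put
$$W(z)=\frac{\prod_{j=1}^\kappa(z-z_j)(z-\bar z_j)}{\prod_{j=1}^{2r}(z-a_j)}.$$
In the upper half-plane and on the sides, $W/w'$ is holomorphic. At finite points it vanishes only at the poles of $w$, to twice the order of the pole. We can therefore define holomorphic functions without common finite zeros by
$$v^2=\frac W{w'},\qquad u=wv,\qquad\text{so that}\quad u^2=\frac W{(-1/w)'}.$$

*The jumps.* The function $W$ is positive on the gaps and negative on the other sides. By (P1), $w'>0$ on the gaps, $w'<0$ on $J$, and $(-1/w)'<0$ on $E$, away from poles. It follows that:

- on the gaps, $u$ and $v$ are real;
- on $J$, $v$ is real and $\operatorname{Im}u=v/\lambda$;
- on $E$, $u$ is real and $\operatorname{Im}v=-u/\lambda$.

Extend $\Psi=(u,v)^T$ to the lower half-plane by $\Psi(\bar z)=\overline{\Psi(z)}$. These three statements then say that $\Psi$ has the jumps (4).

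*The vertices.* At a simple endpoint, (P2) shows that one component of $\Psi$ is holomorphic and nonzero, while the other grows logarithmically.

At a double point $b$, let $\xi=\zeta^{ia}$ be as in (P3). Then $|\xi|\asymp1$ and $|d\xi/dz|\asymp|z-b|^{-1}$. In the upper half-plane, $\Psi$ is an invertible constant matrix applied to $(W/\xi')^{1/2}(\xi,1)^T$. Hence $|\Psi|\asymp|z-b|^{1/2}$.

*Infinity.* Here $|w'|\asymp|z|^{-2}$, so $|\Psi|^2\asymp|z|^{2\kappa-2r+2}=|z|^{-2k}$.

By Lemma 1, $\Psi$ is an eigensolution of order $k$. Since $m(\lambda)$ is finite, Lemma 2 gives $\Psi=\rho\Psi_0$ with $\deg\rho=m(\lambda)-k$. The polynomial $\rho$ has no zeros away from the endpoints, because $\Psi$ has none. It has no zeros at the endpoints, by (6) for $\Psi_0$ and the lower bounds just obtained for $\Psi$. So $\rho$ is constant and $m(\lambda)=k$. ∎

### 5.2. Seven elementary polygons

The following polygons have $\kappa=0$. In each, $w$ is the natural map to the sphere.

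| Pattern | Surface | Weight |
|---|---|---|
| $J$ | $\Delta_J$, with no vertices | $-1$ |
| $JG$ | $\Delta_J\cap\Delta_G$ | $0$ |
| $EG$ | $\Delta_E\cap\Delta_G$ | $0$ |
| $JGEG$ | $\Delta_J\cap\Delta_E\cap\Delta_G$ | $1$ |
| $JE$ | the universal cover of $\Delta_J\cap\Delta_E$ | $-1$ |
| $JEG$ and $JGE$ | halves of that cover | $0$ |

In the second, third and fourth rows, each point of tangency is split into two vertices, one for each cusp. In the coordinate $w$ or $-1/w$, a cusp is a half-strip. An exponential then provides the chart required by (P2).

In the fifth row we add the two ends of the cover as vertices. A Möbius map takes the annulus to $\{e^{-\pi a}\le|\xi|\le1\}$ for some $a>0$. The covering map is $\xi=\zeta^{ia}$, defined for $\operatorname{Im}\zeta\ge0$, $\zeta\ne0,\infty$. This gives (P3).

For the last row, note that each of the two real half-axes joins the two boundary circles of the annulus. Cut the cover along one lift of a half-axis. Keep the part adjacent to the upper side of the cut, and label the cut $G$. The two new vertices are cusps as before. The positive half-axis gives $JEG$, and the negative half-axis gives $JGE$.

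On the $J$-side of each of these polygons, $w$ takes every finite value in $\partial\Delta_J$. On the $E$-side of $EG$, it takes every nonzero value in $\partial\Delta_E$.

### 5.3. Splicing

Suppose that two polygons have boundary points, on sides with the same label $X$, at which $w$ takes the same value $w_0$. By (P1), $w$ identifies half-neighbourhoods of both points with one half-neighbourhood of $w_0$ in $\Delta_X$.

Choose in it a short segment, perpendicular to $\partial\Delta_X$, from $w_0$ to an interior point $w_1$. Slit both polygons along this segment. Glue the left bank of each slit to the right bank of the other.

Topologically we have glued two closed discs along one boundary arc, so the result is a closed disc. The map $w$ is a chart along the seams, including their boundary ends. At the common tip we use the chart $\sqrt{w-w_1}$.

We obtain a polygon with exactly one new critical point, which is simple. Thus $r=r_1+r_2$ and $\kappa=\kappa_1+\kappa_2+1$, so **weights add**. If the two patterns, read from the chosen sides, are $XU_1$ and $XU_2$, the new pattern is $XU_1XU_2$. Splicing with the vertex-free polygon $J$ leaves the pattern unchanged.

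By the last paragraph of Section 5.2, an elementary polygon with a $J$-side can be spliced to any $J$-side of any polygon. Likewise, $EG$ can be spliced to any $E$-side.

**Proof of Theorem B(2).** Delete the non-mixed gaps from the given pattern, merging their neighbours. What remains is a cyclic concatenation of blocks $JE$, $JEG$, $JGE$ and $JGEG$. Each block contains two changes between $J$ and $E$, counting the change at its end. By the table, its weight is half the difference between its number of mixed gaps and its number of double points.

Splice the corresponding polygons in order along $J$-sides. This gives a polygon of weight $(s-n)/2=\mu$. Restore the non-mixed gaps by splicing copies of $JG$ and $EG$, which have weight $0$. Finally, splice $\mu-k$ copies of $J$. The result has the given pattern and weight $k$, and Lemma 3 applies. ∎

The last sentence of Theorem B follows from parts (1) and (2) and Theorem A.

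## 6. A holomorphic Fredholm family

After scaling, assume that $E\cup J\subset(-1,1)$. Let $\tau=(c_1,\dots,c_M,\lambda)$ list the endpoints and the spectral parameter. Fix a real value $\tau_0=(c_1^0,\dots,c_M^0,\lambda_0)$ with $0<\lambda_0<1$, and let $\tau$ range over a small complex polydisc $\Omega$ centred at $\tau_0$. The matrices $V$ and $\Lambda_{c_j}$ continue holomorphically in $\lambda$.

Choose disjoint discs $D_j=\{|z-c_j^0|<2\varepsilon\}$ with closures inside the unit disc, and put $D_j'=\{|z-c_j^0|\le\varepsilon\}$. For $|c_j-c_j^0|<\varepsilon$, define $P_{c_j}$ on $D_j\setminus(D_j'\cup\mathbb R)$ by (5), with
$$\log(z-c_j)=\log(z-c_j^0)+\log\frac{z-c_j}{z-c_j^0}.$$
For complex $\tau$, a *solution* is a function defined outside the discs $D_j'$ that has the jumps (4) there, and for which each $P_{c_j}^{-1}\Psi$ extends holomorphically to $D_j$. For real $\tau$ this is equivalent to the earlier definition.

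Local solutions have the following frames:

- $I$, away from $\mathbb R$ and the discs $D_j'$;
- $I$ above and $V^{-1}$ below the axis, near a real point outside the discs $D_j'$;
- $P_{c_j}$, for the disc $D_j$.

The transition matrices between these frames are invertible and holomorphic in $(z,\tau)$. They define a holomorphic vector bundle of rank two on $\mathbb C\times\Omega$. By Grauert's theorem [11], every holomorphic vector bundle on a contractible Stein manifold is trivial.

So there is a matrix solution $Y(z,\tau)$, holomorphic in $\tau$, such that the local solutions are exactly the functions $Yh$ with $h$ holomorphic. In particular, $\det Y/\beta$ extends to an entire function of $z$ without zeros. Near the unit circle, $Y$ is holomorphic and invertible.

Let $\mathcal H$ be the $\mathbb C^2$-valued Hardy space $H^2$ of the unit disc. Let $\Pi_+$ be the projection onto nonnegative powers of $z$ on the unit circle. Define the Toeplitz operators
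$$T_k(\tau)h=\Pi_+(z^{k-1}Yh),\qquad h\in\mathcal H.$$
They depend holomorphically on $\tau$. We have $T_k(\tau)h=0$ exactly when $Yh$ continues outside the unit disc to a solution that is $O(z^{-k})$ at infinity.

A Toeplitz operator with continuous invertible matrix symbol is Fredholm, and its index is minus the winding number of the determinant of the symbol [12]. Hence
$$\operatorname{ind}T_k(\tau)=-(2k-2+n).\tag{10}$$

## 7. Proof of Theorem C

Let $\tau_0\in Z_k$ and put $d=2k+n-1$. By Lemma 2, $\ker T_k(\tau_0)=\mathbb Ch_0$, where $\Psi_0=Yh_0=\mathcal CF$ with $F=(f,g)^T$ real. By (10), the range of $T_k(\tau_0)$ has codimension $d$.

**Step 1: functionals that vanish on the range.** With $\beta$ taken at $\tau_0$, define $\ell=(\ell_0,\dots,\ell_{d-1})$ by
$$\ell_j(\phi)=\frac1{2\pi i}\oint_{|z|=1}\det(\Psi_0,z^{1-k}\phi)\,\frac{z^j\,dz}{\beta(z)}.$$
If $\phi$ contains only negative powers of $z$, the integrand is holomorphic outside the circle and is $O(z^{-2})$. Hence $\ell(\Pi_+\phi)=\ell(\phi)$ for all $\phi\in L^2$ of the circle.

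For $h\in\mathcal H$, the function $\det(Yh_0,Yh)/\beta$ belongs to the Hardy space of the disc. So $\ell$ vanishes on the range of $T_k(\tau_0)$.

**Step 2: the Wronskian.** Put $\omega=\det(\Psi_0,\Psi_0')/\beta$. It has no jumps. Since $P_c'=P_c\Lambda_c/(z-c)$, it has at most simple poles at the endpoints. At infinity it is $O(z^{-2k-2-n})$, because the leading terms of $\Psi_0$ and $\Psi_0'$ are parallel.

Moreover, $\omega\not\equiv0$. Otherwise the components of $\Psi_0$ would be proportional, and so would the real functions $f$ and $g$. Skew-symmetry of $H$ would then give $\lambda_0\|g\|^2=\langle Hf,g\rangle=0$, which is false.

So $\omega$ is a nonzero rational function, and its decay forces nonzero residues at no fewer than $2k+2+n$ endpoints.

**Step 3: moving the endpoints.** In $D_l$ write $Yh_0=P_{c_l}h_l$, with $h_l$ holomorphic in $(z,\tau)$. We have $\partial_{c_i}P_{c_l}=-\delta_{il}P_{c_l}'$. It follows that, at $\tau_0$, the function
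$$\det(\Psi_0,\partial_{c_i}Y\,h_0)/\beta$$
is holomorphic in the unit disc except at $c_i$, where it has the principal part of $-\omega$. Therefore
$$\ell_j\big(\partial_{c_i}T_k(\tau_0)h_0\big)=-c_i^{\,j}\operatorname{res}_{c_i}\omega.\tag{11}$$
By Step 2 and the Vandermonde determinant, this $d\times M$ matrix has rank $d$. In particular, $\ell:\mathcal H\to\mathbb C^d$ is onto, and its kernel is exactly the range of $T_k(\tau_0)$.

**Step 4: reduction to $d$ equations.** Let $\Pi$ be the orthogonal projection onto that range. For $\tau$ near $\tau_0$, the operator $\Pi T_k(\tau)$ maps $h_0^\perp$ isomorphically onto the range. Its kernel is therefore spanned by a holomorphic vector $h(\tau)\in h_0+h_0^\perp$.

Thus $\dim\ker T_k(\tau)\le1$, with equality exactly when
$$\Phi(\tau):=\ell\big(T_k(\tau)h(\tau)\big)=0.$$
By (11), $d\Phi(\tau_0)$ has rank $d$. So $Z=\{\Phi=0\}$ is a complex submanifold of codimension $d$ near $\tau_0$.

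By Lemma 2, for real $\tau$ we have $\dim\ker T_k(\tau)=\max\{0,m(\lambda)-k+1\}$. The real points of $Z$ are therefore exactly the nearby points of $Z_k$.

**Step 5: reality.** Put $\Psi^\#(z)=\overline{\Psi(\bar z)}$. We have $\overline{V(\lambda)}=V(\bar\lambda)^{-1}$. Comparing exponentials and eigenvalues gives
$$V_r(\bar\lambda)\,\overline{\Lambda_c(\lambda)}\,V_r(\bar\lambda)^{-1}=\Lambda_c(\bar\lambda),$$
and hence $P_c(\cdot,\tau)^\#=P_c(\cdot,\bar\tau)V_r(\bar\lambda)$.

So $\#$ maps solutions for $\tau$ to solutions for $\bar\tau$, and $Z$ is invariant under conjugation. Its real points therefore form a real-analytic submanifold of real codimension $d$.

**Step 6: projection.** The projection of $Z_k$ to the space of pairs has countable fibres, since each $\mathscr K$ has countably many eigenvalues. By the constant rank theorem, it is an immersion near any point where its rank is maximal. Smooth maps do not increase Hausdorff dimension. The image therefore has dimension exactly $M+1-d=M-(n+2k-2)$. ∎

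## 8. The rest of Theorem A

### 8.1. The singular spectrum

Fix the pair and $\lambda_0\in(0,1)$. Let $\Omega$ now be a small disc about $\lambda_0$, and let $\Omega^+$ be its open upper half.

At each double point, $t(\lambda)$ is real for real $\lambda$ and has nonzero derivative. So on $\Omega^+$ one of the eigenvalues $\frac12\pm it$ of $\Lambda_c$ has real part in $(\frac12,1)$, and the other has real part in $(0,\frac12)$. Subtract from $\Lambda_c$ the spectral projection belonging to the first.

The new $\Lambda_c$ is holomorphic on $\Omega$, has the same exponential $e^{2\pi i\Lambda_c}$, and has trace zero. For $\lambda\in\Omega^+$, the new frames satisfy
$$P_c=O(|z-c|^{-\alpha})\quad\text{for some }\alpha=\alpha(\lambda)<\tfrac12.\tag{12}$$

Repeat Section 6 with these frames and fixed endpoints. Now $\det Y$ has no zeros, so $T_1(\lambda)$ has index zero.

Let $\lambda\in\Omega^+$ and $h\in\ker T_1(\lambda)$. By (12), the last paragraph of the proof of Lemma 1 applies to $Yh$. It gives $Yh=\mathcal CF$ with $F\in L^2$ and $\mathscr KF=\lambda F$. Since $\lambda$ is not real, $h=0$.

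Thus $T_1(\lambda)$ is invertible on $\Omega^+$. By the analytic Fredholm theorem, it has a holomorphic inverse outside a discrete set $\Sigma\subset\Omega$.

For $\lambda\notin\Sigma$, let $\Gamma$ be the matrix with columns $YT_1(\lambda)^{-1}e_j$, where $e_1,e_2$ is the standard basis of $\mathbb C^2$. It continues to a matrix solution with $\Gamma(\infty)=I$. By Liouville's theorem, $\det\Gamma=1$.

Let $F_0\in L^2(J)\oplus L^2(E)$ be smooth and vanish near all endpoints. Put
$$\Psi=-\frac1\lambda\,\Gamma\;\mathcal C\big[\Gamma_+^{-1}(1-N)^{-1}F_0\big],\qquad F=\frac{\Psi_+-\Psi_-}{2i}.$$
Then
$$(1-N)\Psi_+-(1+N)\Psi_-=-\frac{2i}\lambda F_0.$$
For $\lambda\in\Omega^+$, this identity and (12) show that $F\in L^2(J)\oplus L^2(E)$ and $\Psi=\mathcal CF$. By (3), $F=(\mathscr K-\lambda)^{-1}F_0$.

The formula for $\langle F,F_0\rangle$ involves $\Gamma_\pm$ only on the support of $F_0$. It therefore continues $\langle(\mathscr K-\lambda)^{-1}F_0,F_0\rangle$ holomorphically from $\Omega^+$ to $\Omega\setminus\Sigma$. By Stone's formula, the spectral measure of $F_0$ is absolutely continuous on $(\Omega\cap\mathbb R)\setminus\Sigma$.

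Such vectors $F_0$ are dense, and $\Sigma$ does not depend on $F_0$. Hence the singular spectrum in $(0,1)$ is a discrete set. By symmetry the same holds in $(-1,0)$. So there is no singular continuous spectrum, and eigenvalues can accumulate only at $0$ and $\pm1$.

### 8.2. The absolutely continuous spectrum

Put $\Theta=H^*\chi_EH$. This is an orthogonal projection, and $B_{E,J}$ is its compression to $L^2(J)$. Write $\equiv$ for equality modulo the trace class. We use the standard fact that $[H,\eta]\equiv0$ for $\eta\in C_c^\infty(\mathbb R)$. In Fourier variables, this commutator consists of two Hankel operators with Schwartz kernels.

*Claim: if a bounded multi-interval $I$ has no endpoint in common with $E$, then $[\chi_I,\Theta]\equiv0$.*

Choose $\eta\in C_c^\infty$ equal to $1$ near $\partial I$ and to $0$ near $\partial E$. Both $\eta\chi_E$ and $(1-\eta)\chi_I$ belong to $C_c^\infty$. Hence $[(1-\eta)\chi_I,\Theta]\equiv0$. Also $\eta\Theta\equiv\Theta\eta\equiv\eta\chi_E$, which gives $[\eta\chi_I,\Theta]\equiv0$. Adding the two commutators proves the claim.

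Choose disjoint small closed intervals $I_1,\dots,I_n$ centred at the double points and containing no other endpoints. Let $J_i=J\cap I_i$, and let $J_0$ be the closure of the rest of $J$. For $i\ge1$ and $l\ne i$, the claim gives
$$\chi_{J_i}\Theta\chi_{J_l}=\chi_{J_i}[\chi_{I_i},\Theta]\chi_{J_l}\equiv0.$$
Therefore $B_{E,J}\equiv\bigoplus_{i=0}^nB_{E,J_i}$.

The claim also applies to $J_0$, so
$$B_{E,J_0}-B_{E,J_0}^2=\chi_{J_0}\Theta(1-\chi_{J_0})\Theta\chi_{J_0}\equiv0.$$
Hence $B_{E,J_0}$ has countable spectrum and no absolutely continuous part.

For $i\ge1$, one of the pairs $(E,J_i)$ and $(E^c,J_i)$ is non-overlapping with exactly one double point. By (K) and (1), $B_{E,J_i}$ has absolutely continuous spectrum $[0,1]$ of multiplicity one.

By the Kato–Rosenblum theorem [13, Theorem X.4.4], self-adjoint operators that differ by a trace class operator have unitarily equivalent absolutely continuous parts. So $B_{E,J}$ has absolutely continuous spectrum $[0,1]$ of multiplicity $n$. Together with Section 8.1, this proves Theorem A(1).

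### 8.3. The points $0$ and $\pm1$

By (1) and the symmetry between $E$ and $J$, it suffices to show that $\ker A\ne0$ if and only if $E\subsetneq J$. For single intervals, compare [7].

Suppose that $E\not\subset J$ and $Af=0$. Then $\mathcal Cf$ vanishes on an interval outside $J$. Hence it vanishes identically, and $f=0$.

If $E\subset J$, we may assume that $J$ is bounded. Let $y(z)=\big(\prod_{c\in\partial E}(z-c)\big)^{1/2}$ be a branch holomorphic off $E$. Then $y_+=-y_-$ on $E$.

Suppose that $E=J$ and $Af=0$. Then $\mathcal Cf/y$ has no jumps. Its singularities are removable by (2), as in Lemma 1, and it vanishes at infinity. So $f=0$.

Suppose finally that $E\subsetneq J$. Choose a nonzero test function $\phi$, supported in the interior of $J\setminus E$, whose moments of orders $0,\dots,p-1$ vanish. Then $u=y\,\mathcal C\phi$ is bounded, is holomorphic off $J$, and vanishes at infinity. So $u=\mathcal Cf$ for some nonzero $f\in L^2(J)$. On $E$ we have $Hf=-(u_++u_-)/2=0$. This proves Theorem A(3). ∎
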